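\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,longtable}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
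\newcommand{\cT}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Automorphism groups of coset VOAs]{Automorphism groups of coset vertex operator algebras: all reductive pairs at large level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the commutant of a reductive subalgebra $\h$ in the simple affine vertex operator algebra of a semisimple Lie algebra $\g$. For all such pairs and all sufficiently large integral levels, we prove that every isomorphism between two of these cosets extends to the ambient affine vertex operator algebras. Thus the coset determines $\g$, $\h$ and the level, and its full automorphism group is the normalizer of $\h$ modulo the connected group of $\h$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g=\g_1\oplus\dots\oplus\g_m$ be a complex semisimple Lie algebra with simple ideals $\g_i$, and let $k=(k_1,\dots,k_m)$ be a tuple of positive integers, called the \emph{level}. We write $L_{\hat\g}(k,0)$ for the tensor product of the simple affine vertex operator algebras $L_{\hat\g_i}(k_i,0)$. We call $(\g,\h)$ a \emph{reductive pair} if $\h$ is the Lie algebra of a connected reductive subgroup $H\subset\Aut(\g)$ and contains no nonzero ideal of $\g$. The \emph{coset vertex operator algebra} $C(\g,\h,k)$ of Goddard, Kent and Olive \cite{GKO} is the commutant in $L_{\hat\g}(k,0)$ of the subalgebra generated by $\h$. The condition on ideals is harmless, since deleting a common ideal does not change the coset.

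When $\g$ is simple and $\h$ is a Cartan subalgebra, the coset is the parafermion algebra $K(\g,k)$. Its automorphism group was found in \cite{DLWY} for $sl_2$, in \cite{W} for $sl_3$, and in \cite{LSY} for simply laced $\g$ at level $2$. Lam, Lin and Shimakura \cite{LLS} settled the remaining cases: every automorphism of $K(\g,k)$ comes from the root system, except for $E_8$ at level $2$. Their proof uses the fact that $L_{\hat\g}(k,0)$ decomposes into simple currents, which fails when $\h$ is not abelian. Han \cite{Han} proved that derivations of strongly rational vertex operator algebras are inner. This describes the identity component of the automorphism group, but not the group of components. We know of no earlier determination of the automorphism groups of general cosets.

Let $\Aut(\g,\h,k)$ be the group of automorphisms of $\g$ that preserve $\h$ and the level. It acts on $C(\g,\h,k)$, and $H$ acts trivially. The question studied in \cite{LLS} therefore makes sense for every coset: are all automorphisms inherited from $\g$? More generally, does the coset remember the data from which it was built? In this article we answer both questions for every reductive pair at large level.

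\begin{theorem}[See Theorem \ref{T:main}]\label{T:intro1}
Let $(\g,\h)$ and $(\g',\h')$ be reductive pairs. There is a constant $k_0$ with the following property. If all components of $k$ and $k'$ are at least $k_0$, then every isomorphism $C(\g,\h,k)\to C(\g',\h',k')$ is induced by a level-preserving isomorphism $\g\to\g'$ that maps $\h$ onto $\h'$. The latter is unique up to $H$. In particular,
\[
\Aut(C(\g,\h,k))\cong\Aut(\g,\h,k)/H .
\]
\end{theorem}

The components of the level need not be of comparable size, and we do not assume that the coset is a rational vertex operator algebra. For example, the theorem determines the automorphism groups of all diagonal cosets, and of all cosets by subalgebras of maximal rank, at large levels (Corollary \ref{C:examples}).

Some lower bound on the level is necessary. Besides the $E_8$ exception, there are level-rank dualities such as the isomorphism between $K(sl_n,l)$ and the diagonal coset of $sl_l^{\oplus n}$ at level $(1,\dots,1)$ \cite{La}. We do not compute $k_0$, so Theorem \ref{T:intro1} does not replace \cite{LLS} at small levels.

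As in \cite{LLS}, the strategy is to recognize certain modules from their conformal weights. Put $C=C(\g,\h,k)$ and $\p=\h^\perp\subset\g$. For an irreducible $H$-module $\mu$, let $P_\mu$ be the multiplicity space in $L_{\hat\g}(k,0)$ of the $\hat\h$-module with top level $\mu$. We regard $P_\mu$ as a representation of the conformal net of $C$, where fusion products and dimensions are available.

\begin{theorem}[See Theorem \ref{T:key}]\label{T:intro2}
Fix $d\ge\dim\p$. At large levels, an irreducible representation $X$ of the net of $C$ is isomorphic to $P_\mu$ for a nontrivial constituent $\mu$ of $\p$ if and only if its dimension is at most $d$, no summand of $X\bt X^*$ has a twist with positive imaginary part, and its conformal weight lies in $(0,1)$.
\end{theorem}

Consequently an isomorphism of cosets induces a braided equivalence between two categories of modules attached to $\hat\h$ and $\hat\h'$. We must show that this equivalence comes from an isomorphism $\h\to\h'$. For small tensor powers of $\p$, we undo the Drinfeld associator and apply classical invariant theory. The difficulty is that an equivalence might be trivial on small tensor powers and nontrivial on large ones. We exclude this by applying the maximum principle to the Knizhnik--Zamolodchikov (KZ) equation, which shows that all morphisms are generated in a degree independent of the level (Proposition \ref{P:gen}).

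The description of the representations of a coset by field identifications goes back to \cite{SY,Xu,FFRS}. Recovering a symmetric category from an associator is an idea of Drinfeld \cite{Dr}. Rigidity results related to Section \ref{S:3} were obtained in \cite{NT} for generic quantum groups and in \cite{EM} for types $A,B,C,G$. The positivity behind Lemma \ref{L:neg} is akin to that of bundles of conformal blocks \cite{Fa}.

The article is organized as follows. Section 2 collects facts on reductive pairs, affine modules and conformal nets, and describes the representations of a coset. Section 3 treats braided equivalences at large level. Section 4 proves Theorem \ref{T:intro2}, and Section 5 proves Theorem \ref{T:intro1}.

\begin{center}
{\bf Notations}
\begin{small}
\begin{longtable}{ll}
$V$, $C$ & $L_{\hat\g}(k,0)$ and $C(\g,\h,k)$.\\
$\langle\cdot,\cdot\rangle_k$ & the form $\sum_i k_i\langle\cdot,\cdot\rangle_i$ on $\g$; long roots have norm $2$ for $\langle\cdot,\cdot\rangle_i$.\\
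$\p$ & the orthogonal complement of $\h$ for $\langle\cdot,\cdot\rangle_k$.\\
$U^0\subset B\subset U$ & the subalgebra generated by $\h$, a lattice extension of it,\\ & and the commutant of $C$ in $V$.\\
$M^{\Lambda,\lambda}$, $P_\lambda$ & the multiplicity spaces of $U^0(\lambda)$ in $L(\Lambda)$ and in $V$.\\
$\rho(M)$, $d(M)$ & the conformal weight and the quantum dimension of $M$.\\
$\cA_W$ & the conformal net of a vertex operator algebra $W$.\\
$\tau_*$ & transport of modules along an isomorphism $\tau$.\\
\end{longtable}
\end{small}
\end{center}

\section{Preliminaries}

Primed symbols refer to a second pair $(\g',\h')$ and level $k'$. A statement holds \emph{for large levels} if it holds whenever all $k_i$ and $k'_i$ exceed a constant depending only on the two pairs and on data fixed beforehand. \emph{Bounded} means bounded independently of the levels. Isomorphisms of vertex operator algebras preserve conformal vectors.

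\subsection{Reductive pairs and their invariants}

After conjugating $H$, we may assume that $\h$ is stable under the conjugation defining a compact form of $\g$. Write $\h=\z\oplus\bigoplus_s\h_s$, with center $\z$ and simple ideals $\h_s$. Fix Cartan subalgebras $\ft_\h\subset\ft$ of $\h$ and $\g$ that are stable under this conjugation. The $H$-module $\p\cong\g/\h$ is self-dual and does not depend on the level.

\begin{lemma}\label{L:faith}
The subspace $\p$ generates $\g$, and $H$ acts faithfully on $\p$. Every irreducible $H$-module occurs in some $\p^{\otimes a}$.
\end{lemma}
\begin{proof}
The subspace $\p+[\p,\p]$ is an ideal. Its orthogonal complement is an ideal contained in $\h$, hence zero. So $H$ is faithful on $\p$. The last claim holds for any faithful self-dual module of a reductive group.
\end{proof}

Since $GL(\p)/H$ is affine, it embeds as a closed orbit in a sum of spaces of mixed tensors. In other words,
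\begin{equation}\label{Eq:t}
\text{some tuple $t$ of tensors has closed $GL(\p)$-orbit and stabilizer $H$.}
\end{equation}
Adding further $H$-invariant tensors to $t$ preserves both properties.

An \emph{$N$-equivalence} is a family of linear bijections
\[
f:\Hom_H(\p^{\otimes a},\p^{\otimes b})\to\Hom_{H'}(\p'^{\otimes a},\p'^{\otimes b})\qquad(0\le a,b\le N)
\]
that preserves permutations of the factors, composition and tensor products, as long as these stay in the given range.

\begin{lemma}\label{L:GIT}
For every $N_1$ there is $N$ such that each $N$-equivalence is given, for $a,b\le N_1$, by conjugation with a linear isomorphism $g:\p\to\p'$ satisfying $gHg^{-1}=H'$.
\end{lemma}
\begin{proof}
Choose $t$ as in \eqref{Eq:t}, containing bases of $\Hom_H(\p^{\otimes a},\p^{\otimes b})$ for $a,b\le N_1$, and choose $t'$ likewise. By the first fundamental theorem and Hilbert's finiteness theorem, the $GL(\p)$-invariant polynomials on the space containing $t$ are generated by finitely many complete contractions. A contraction can be expressed through any pair of maps $\p\otimes\p\to\C$ and $\C\to\p\otimes\p$ satisfying the duality identities, and $f$ preserves these identities. Take $N$ large enough to evaluate all the generators for $t$ and for $t'$. Then $\dim\p=\dim\p'$, and all invariants take the same values on $t$ and $f(t)$.

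Hence the closed orbit of $t$ lies in the closure of the orbit of $f(t)$. This gives $\dim H\ge\dim\operatorname{Stab}(f(t))\ge\dim H'$, and the first inequality is strict unless the two orbits coincide. By symmetry $\dim H=\dim H'$, so $f(t)=gt$ for some $g$. The connected group $gHg^{-1}$ contains $H'$ and has the same dimension, so the two are equal.
\end{proof}

\subsection{Affine vertex operator algebras and their modules}

Put $V=L_{\hat\g}(k,0)$, and denote its irreducible modules by $L(\Lambda)$. The subalgebra $U^0$ generated by $\h$ is the tensor product of the Heisenberg algebra of $\z$ and the algebras $L_{\hat\h_s}(l_s,0)$, where $l_s\ge\min_i k_i$. We consider its irreducible modules $U^0(\lambda)$ with real central character, and often abbreviate $U^0(\lambda)$ to $\lambda$. Their finite direct sums form a semisimple rigid braided tensor category \cite{HL,Hu,CKLR}. The conformal weight $\rho(\lambda)$ is positive for $\lambda\ne0$, and for fixed $\lambda$ it tends to $0$ as the levels grow.

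Let $\Omega_s$ be the Casimir tensor of $\h_s$ for the normalized form, and let $\Omega_\z$ be that of $\z$ for $\langle\cdot,\cdot\rangle_k$. Put
\[
\Omega=\Omega_\z+\sum_s\frac{\Omega_s}{l_s+h_s^\vee}\in\h\otimes\h .
\]
It acts on a summand $\nu$ of $\lambda\otimes\mu$ by $\rho(\nu)-\rho(\lambda)-\rho(\mu)$. We use the following known facts.

\begin{enumerate}[(A1)]
\item \cite{HL} A morphism $f:\lambda_1\bt\dots\bt\lambda_n\to\1$ defines a correlation function $s_f(z_1,\dots,z_n)$ with values in $\Hom_\h(\lambda_1\otimes\dots\otimes\lambda_n,\C)$. It solves the KZ equations $\partial_is=\sum_{j\neq i}\Omega_{ij}s/(z_i-z_j)$, and $f\mapsto s_f(z)$ is injective at every point. Braids act by monodromy. Near $z_i=z_j$, a branch of $s_f$ is a sum of holomorphic functions times $(z_i-z_j)^{\rho(\nu)-\rho(\lambda_i)-\rho(\lambda_j)}$. The sum runs over the summands $\nu$ of $\lambda_i\bt\lambda_j$ on which the corresponding braided transform of $f$ is nonzero.

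\item \cite{HL,McR} Fix finitely many $H$-modules and an integer $N$. For large levels, fusion products of at most $N$ of the corresponding $U^0$-modules are described by Drinfeld's category. That is, their top levels are the ordinary tensor products, morphisms are $H$-maps, the braiding is the flip times $e^{\pi i\Omega}$, and the associativity is $\Phi_{KZ}(\Omega_{12},\Omega_{23})$. Here $\Phi_{KZ}$ is a noncommutative power series with constant term $1$ that converges near $0$.

\item \cite{Li,Fu} For a coweight $y$ of $\g$ there is a simple current $J_y$ and a \emph{spectral flow} $\Delta_y:L(\Lambda)\to J_y\bt L(\Lambda)$. It is a bijection that adds $\langle y,\cdot\rangle_k$ to $\ft$-weights and preserves
\[
e(v)=n-|\beta|^2/2,
\]
where $v$ has conformal weight $n$ and $\ft$-weight $\beta$, and $|\cdot|$ is dual to $\langle\cdot,\cdot\rangle_k$. We have $J_y\cong V$ exactly when $y$ is in the coroot lattice. At levels at least $3$, every simple current is some $J_y$. For simple $\g$, simple currents act on shifted highest weights by symmetries of the fundamental alcove, and they permute its coweight vertices simply transitively. If $y\in\ft_\h$, then $\Delta_y$ commutes with $C$ and takes irreducible $U^0$-submodules to irreducible $U^0$-submodules.

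\item \cite{Sa} For a simple Lie algebra at level at least $3$, a fusion subcategory of the module category either is pointed or contains all modules with highest weight in the root lattice.
\end{enumerate}

At large level, the module with adjoint top level does not centralize itself, as one sees from the summand of highest weight twice the highest root. So (A4) shows that its centralizer is pointed.

\subsection{Conformal nets}

We recall four further results.

\begin{enumerate}[(N1)]
\item \cite{CKLW} The algebra $V$ and each of its unitary subalgebras $W$ generate conformal nets $\cA_W\subset\cA_V$, compatibly with tensor products and commutants. Isomorphisms of such nets are the same as unitary isomorphisms of the vertex operator algebras.

\item \cite{OAI} If $W$ is unitary and strongly rational, then $\cA_W$ is completely rational, and integration of modules is a braided equivalence $\Rep(W)\to\Rep(\cA_W)$. For affine and lattice algebras see also \cite{Gui}.

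\item The representations of a completely rational net form a unitary modular category \cite{KLM}, with twist $e^{2\pi iL(0)}$. Complete rationality passes to subnets of finite index \cite{Lo} and to tensor factors. A finite index extension is determined by its connected \'etale algebra (Q-system), and its representations are the local modules of this algebra \cite{LR,BKL}. Isomorphic algebras give isomorphic extensions \cite{CGGH}.

\item \cite{DNO} Let $\Theta$ be a connected \'etale algebra in a product $\cB_1\bt\cB_2$ of modular categories, and put $\Theta_i=\Theta\cap\cB_i$. Then $\Theta$ is the canonical algebra $\bigoplus_{X\in\Irr\cD}X\bt\Psi(X^*)$. Here $\cD$ is a fusion subcategory of the local $\Theta_1$-modules, and $\Psi$ is a braid-reversing equivalence from $\cD$ onto a fusion subcategory of the local $\Theta_2$-modules. If $\Theta$ is Lagrangian, these subcategories consist of all local modules.
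\end{enumerate}

\subsection{Coset vertex operator algebras and their representations}

Put $C=C(\g,\h,k)$ and
\[
M^{\Lambda,\lambda}=\Hom_{U^0}(U^0(\lambda),L(\Lambda)),\qquad P_\lambda=M^{0,\lambda}.
\]
These are unitary $C$-modules, and their completions are representations of $\cA_C$. The vectors of $V_1$ that are primary for $\hat\h$ form $\p$. Hence $C_1=\p^H$, and for a nontrivial constituent $\mu$ of $\p$,
\begin{equation}\label{Eq:top}
\rho(P_\mu)=1-\rho(\mu),\qquad (P_\mu)_{1-\rho(\mu)}=\Hom_H(\mu,\p).
\end{equation}

The double commutant of $\ft$ in $V$ is the lattice algebra of the coroot lattice with the form $\langle\cdot,\cdot\rangle_k$ (see \cite[Section 2.3]{LLS}). The intersection $L$ of this lattice with $\z$ has full rank in $\z$. Therefore
\[
B=V_L\otimes\bigotimes_sL_{\hat\h_s}(l_s,0)
\]
is a strongly rational unitary subalgebra of $V$ with commutant $C$. We also write $\lambda$ for the irreducible $B$-module containing $U^0(\lambda)$. Its multiplicity space in $L(\Lambda)$ is again $M^{\Lambda,\lambda}$.

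For cosets of type $A$, the next lemma is due to Xu \cite{Xu}. The proof below uses the central elements of Fredenhagen, Rehren and Schroer \cite{FRS}.

\begin{lemma}\label{L:index}
The subnet $\cA_B\otimes\cA_C$ of $\cA_V$ has finite index. In particular, $\cA_C$ is completely rational.
\end{lemma}
\begin{proof}
Fix an interval $I$. Cover the circle by intervals $K_+\supset I$ and $K_-$ such that $K_-\cap I=\emptyset$ and $K_+\cap K_-$ has two components $I_1,I_2$. For an irreducible sector $\mu$ of $\cA_B$, choose endomorphisms $\mu_1,\mu_2$ representing it and localized in $I_1,I_2$. Choose a unitary intertwiner $u$ from $\mu_1$ to $\mu_2$, and a standard isometry $r\in\cA_B(I_1)$ from the identity to $\mu_1\bar\mu_1$.

By Haag duality, $u$ belongs to both $\cA_B(K_+)$ and $\cA_B(K_-)$. It therefore gives two operators $u_\pm\in\cA_V(K_\pm)$, which agree on the vacuum space of $\cA_B$. The operator $u_+^*u_-$ is the monodromy with $\mu$. So $r^*u_+^*u_-r$ acts on the $\lambda$-isotypic subspace for $\cA_B$ by the scalar $S_{\mu\lambda}/(d(\mu)S_{0\lambda})$, or by its conjugate according to orientation \cite{FRS}.

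For $x\in\cA_V(I)$ put $T_\mu(x)=(u_+r)^*x(u_+r)\in\cA_V(K_+)$. We have $u_+r\1=u_-r\1$, and $u_-r$ commutes with $x$. Thus $T_\mu(x)\1=(r^*u_+^*u_-r)\,x\1$. Put $D=\sum_\mu d(\mu)^2$. By unitarity of the $S$-matrix, the vector $D^{-1}\sum_\mu d(\mu)^2T_\mu(x)\1$ is the projection of $x\1$ to the vacuum-isotypic subspace, which is the closure of $B\otimes C$.

Since $\1$ is separating for $\cA_V(K_+)$, the map $E=D^{-1}\sum_\mu d(\mu)^2T_\mu$ is the vacuum-preserving conditional expectation onto $\cA_B(I)\otimes\cA_C(I)$. Each $T_\mu$ is positive and $T_0=\id$. Hence $E(x)\ge D^{-1}x$ for $x\ge0$, and the Pimsner--Popa inequality gives finite index. The last claim follows from (N2) and (N3).
\end{proof}

\begin{proposition}\label{P:rep}
Put $\cE=\Rep(B)\bt\Rep(V)^{\rm rev}$.
\begin{enumerate}[{\rm (1)}]
\item There are a connected \'etale algebra $A$ in $\cE$ and a bijection $X\mapsto\tilde X$ from the irreducible representations of $\cA_C$ to the simple local $A$-modules. It preserves dimensions and fusion rules, inverts twists, and satisfies $\tilde C=A$ and
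\[
[M^{\Lambda,\lambda}:X]=\dim\Hom_A\bigl(A\otimes(\lambda\bt\Lambda^*),\tilde X\bigr).
\]
\item For large levels and each constituent $\mu$ of $\p$, the representation $P_\mu$ is irreducible and $\tilde P_\mu=A\otimes(\mu\bt\1)$.
\item For large levels, $A=\bigoplus_{a\in\Gamma}a$ for a group $\Gamma$ of invertible objects.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Restrict the canonical Lagrangian algebra $\bigoplus_\Lambda L(\Lambda)\bt\Lambda^*$ of $\Rep(V)\bt\Rep(V)^{\rm rev}$ to $\cA_B\otimes\cA_C$. By (N3) we get a Lagrangian algebra
\[
\bigoplus_{\Lambda,\lambda}(\lambda\bt\Lambda^*)\bt M^{\Lambda,\lambda}\ \in\ \cE\bt\Rep(\cA_C).
\]
Its intersection with $\Rep(\cA_C)$ is $M^{0,0}=C$. Let $A$ be its intersection with $\cE$, and apply (N4).

(2) If $\nu\bt\1$ occurs in $A$, then $\rho(\nu)$ is an integer. A nontrivial summand $\nu$ of $\mu\otimes\mu^*$ has $0<\rho(\nu)<1$. Hence $A\otimes(\mu\bt\1)$ is a simple $A$-module. It is local by (1), because $P_\mu\ne0$.

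(3) By (2), $A$ centralizes $\mu\bt\1$ for every constituent $\mu$ of $\p$. So if $\lambda\bt\Lambda^*$ occurs in $A$, then $\lambda$ centralizes all summands of $\mu\otimes\mu^*$. By Lemma \ref{L:faith}, these include the adjoint module of each $\h_s$. Hence $\lambda$ is invertible, by the remark after (A4).

If $\1\bt\Lambda^*$ occurs in $A$, then $L(\Lambda)$ has a vector of conformal weight $0$, so $\Lambda=0$. Now apply (N4) to $A$. The category $\cD$ there is pointed, so all the $\Lambda$ that occur in $A$ are invertible too. Finally, a connected \'etale algebra made of invertible objects is the sum of the elements of a subgroup.
\end{proof}

From now on the levels are large. Let $U$ be the commutant of $C$ in $V$. As a $B$-module it is $A\cap\Rep(B)$. So it is a simple current extension of $B$, and in particular it is strongly rational. Since $U$ and $C$ are mutual commutants, (N4) shows that $\cA_V$ is the extension of $\cA_U\otimes\cA_C$ given by
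\begin{equation}\label{Eq:mirror}
\bigoplus_{X\in\Irr\cD}X\bt\Psi(X^*),
\end{equation}
where $\cD\subset\Rep(U)$ and $\cP\subset\Rep(\cA_C)$ are fusion subcategories and $\Psi:\cD\to\cP$ is a braid-reversing equivalence.

Let $\hat\p$ be the direct sum of modules $U^0(\mu)$ whose top level is $\p$, and let $\cT$ be the tensor category generated by $\hat\p$. Since $\h$ and $\p$ generate $V$, all $U^0$-constituents of $V$ lie in $\cT$. Thus $U$ is a commutative algebra in the direct limit completion of $\cT$, and induction $I(X)=U\bt X$ is a tensor functor \cite{CMY}. It satisfies
\begin{equation}\label{Eq:ind}
\Hom_U(IX,IY)=\Hom_{U^0}(X\bt Y^*,U).
\end{equation}

\begin{lemma}\label{L:ind} Fix $N$. For large levels the following hold.
\begin{enumerate}[{\rm (1)}]
\item The functor $I$ is fully faithful on products of at most $N$ copies of $\hat\p$.
\item It is a braided functor $\cT\to\cD$, and $I\hat\p$ generates $\cD$.
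\item $\Psi((I\mu)^*)\cong P_\mu$ for each constituent $\mu$ of $\p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The nontrivial $U^0$-constituents of $U$ have conformal weight at least $1$. Those of a bounded power of $\hat\p$ have weight less than $1$. So (1) follows from \eqref{Eq:ind}. In particular $I\mu$ is simple. By Frobenius reciprocity it occurs in $V$ with multiplicity space $P_\mu$, which proves (3) and shows that $I$ takes values in $\cD$. Each simple object of $\cD$ occurs in $V$, so it is a summand of some $IX$ with $X\in\cT$.
\end{proof}

\section{Braided equivalences at large level}\label{S:3}

In this section we show that an equivalence $\cD\to\cD'$ that respects $\hat\p$ comes from an isomorphism $U\to U'$.

\subsection{Generation in bounded degree}

Choose a basis of the rational span of the central characters of $H$-modules. Let $(\cdot,\cdot)_0$ be the inner product for which this basis is orthonormal. If $\lambda$ has semisimple part $\lambda_{ss}$ and central character $\chi$, put
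\[
\ve(\lambda)=\rho(\lambda_{ss})+(\chi,\chi)_0/2 .
\]
This is positive for $\lambda\ne0$.

\begin{lemma}\label{L:neg}
Let $w=\lambda_1\bt\dots\bt\lambda_n$ be a nonempty product of nontrivial simple objects of $\cT$. Then $\Hom(\1,w)$ is spanned by morphisms of the form
\[
\beta\circ(\id\bt\iota\bt\id)\circ g .
\]
Here $\beta$ is a braid from a reordering of $w$ to $w$, the morphism $\iota:\nu\to\lambda_i\bt\lambda_j$ has simple source with $\ve(\nu)<\ve(\lambda_i)+\ve(\lambda_j)$, and $g$ is arbitrary.
\end{lemma}
\begin{proof}
Let $W\subset\Hom(w,\1)$ be the annihilator of these morphisms. It is stable under pure braids. Suppose that $r=\dim W>0$. Then the central characters $\chi_j$ of the $\lambda_j$ have sum zero. Fix $z_2,\dots,z_n$, and for $f\in W$ put
\[
\tilde s_f(z)=s_f(z,z_2,\dots,z_n)\prod_{j\ge2}(z-z_j)^{(\chi_1,\chi_j)_0-(\chi_1,\chi_j)},
\]
where $(\cdot,\cdot)$ is dual to $\langle\cdot,\cdot\rangle_k$. By (A1), the exponents of $\tilde s_f$ at $z_j$ have the form $\ve(\nu)-\ve(\lambda_1)-\ve(\lambda_j)$. By the definition of $W$, only nonnegative ones occur. So every branch of $\tilde s_f$ is bounded near $z_j$.

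On invariants we have $\sum_{j\ge2}\Omega_{1j}=-2\rho(\lambda_1)$. The KZ equation therefore gives $\tilde s_f=O(|z|^{-2\ve(\lambda_1)})$ at infinity.

Let $f_1,\dots,f_r$ be a basis of $W$. A loop around $z_j$ multiplies $\tilde s_{f_1}\wedge\dots\wedge\tilde s_{f_r}$ by a scalar of absolute value one, since the exponents are real. The norm of this wedge product is thus a single-valued subharmonic function on $\C\setminus\{z_2,\dots,z_n\}$. It is bounded near the punctures and tends to $0$ at infinity. By the maximum principle it vanishes. This contradicts the injectivity in (A1).
\end{proof}

\begin{proposition}\label{P:gen}
There is an integer $N_1$ such that the following holds for large levels. Let $R,R'$ be braided tensor functors on $\cT$ with the same idempotent-complete target, and let $\eta:R(\hat\p)\to R'(\hat\p)$ be an isomorphism. Assume that the tensor powers of $\eta$ intertwine $R(\alpha)$ and $R'(\alpha)$ for all $\alpha:\hat\p^{\bt a}\to\hat\p^{\bt b}$ with $a,b\le N_1$. Then $\eta$ extends to a monoidal isomorphism $R\cong R'$.
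\end{proposition}
\begin{proof}
For each closed orthant of central characters, the dominant weights of $H$ with central character in that orthant form a finitely generated monoid. Let $\Sigma$ be a finite set of nonzero dominant weights that contains generators of all these monoids and the nontrivial constituents of $\p$, and that is closed under duality. Two weights $\lambda,\mu$ in the same monoid satisfy $\ve(\lambda+\mu)\ge\ve(\lambda)+\ve(\mu)$. This is because dominant weights of each $\h_s$ have nonnegative inner product, and so do vectors in one orthant.

A \emph{word} is a product of objects from $\Sigma$, and $\ve$ of a word is the sum of $\ve$ over its letters. Let $\nu$ be a summand of $\lambda\otimes\mu$ with $\lambda,\mu\in\Sigma$. Write $\nu$ as a sum of generators of one monoid. By (A2), $\nu$ is then a retract of a word $w_\nu$ with $\ve(w_\nu)\le\ve(\nu)$. There are finitely many such $\nu$, so the lengths of the $w_\nu$ are bounded.

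By Lemma \ref{L:faith}, each $\lambda\in\Sigma$ is a retract of a bounded power of $\hat\p$. For $N_1$ large, $\eta$ therefore induces isomorphisms $R(\lambda)\to R'(\lambda)$, and hence isomorphisms on all words. Call a morphism $\alpha$ between words \emph{good} if these isomorphisms intertwine $R(\alpha)$ and $R'(\alpha)$. Good morphisms include braids, and they are closed under linear combinations, composition and tensor products. Choose $N_1$ so large that the evaluations and coevaluations of objects of $\Sigma$ are good, and so are all morphisms $w_\nu\to\lambda\bt\mu$. This choice does not depend on the level.

We show that every morphism $\1\to w$ is good, by induction on $\ve(w)$. The induction is legitimate because $\ve$ takes finitely many values on $\Sigma$, all positive. The empty word is trivial. Otherwise, by Lemma \ref{L:neg}, it is enough to treat $\beta\circ(\id\bt\iota\bt\id)\circ g$. Since $\nu$ is a retract of $w_\nu$, this morphism equals $\beta\circ(\id\bt\iota'\bt\id)\circ g'$, where $\iota':w_\nu\to\lambda_i\bt\lambda_j$ is good and $g':\1\to w'$ has $\ve(w')<\ve(w)$. By induction $g'$ is good, and the claim follows.

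By duality, all morphisms between words are good. Every object of $\cT$ is a summand of a sum of words, so $\eta$ extends as required.
\end{proof}

\subsection{Recovering the Lie algebra}

\begin{lemma}\label{L:classical}
Fix $N\ge2$. For large levels, a braided equivalence $F:\cD\to\cD'$ together with an isomorphism $F(I\hat\p)\cong I'\hat\p'$ induces an $N$-equivalence $f$ with $f(\Omega)=\Omega'$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:ind} and (A2), the morphisms between bracketed products of at most $N$ copies of $I\hat\p$ are the $H$-maps between the tensor powers of $\p$. So $F$ induces bijections between spaces of $H$-maps and spaces of $H'$-maps that respect composition and tensor products. We must show that they preserve flips and do not depend on the bracketings.

Let $X,Y,Z$ be such products, with at most $N$ factors in total. The double braiding on $X\bt Y$ is $e^{2\pi i\Omega}$, and $\Omega$ and $\Omega'$ have small norm. Taking logarithms, we see that $F$ preserves $\Omega$. It then preserves the flip as well.

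Let $a$ be the associativity morphism of $X,Y,Z$. The functor $F$ preserves $a$, and it preserves the endomorphisms $x=\Omega_{12}$ and $y=a^{-1}\Omega_{23}a$ of $(X\bt Y)\bt Z$. As operators on $X\otimes Y\otimes Z$,
\[
y=\Phi_{KZ}(x,\Omega_{23})^{-1}\,\Omega_{23}\,\Phi_{KZ}(x,\Omega_{23})=\Omega_{23}+(\text{terms of higher degree}).
\]
By the inverse function theorem for convergent power series, $\Omega_{23}$ is a universal noncommutative power series in $x$ and $y$ that converges near $0$. The same is then true of $\Phi_{KZ}(\Omega_{12},\Omega_{23})$; call this series $G(x,y)$. It converges for both pairs at large levels. Hence $F$ preserves $a\circ G(x,y)^{-1}$, which is the ordinary rebracketing map of vector spaces.
\end{proof}

\begin{theorem}\label{T:equiv}
For large levels, let $F:\cD\to\cD'$ be a braided equivalence with $F(I\hat\p)\cong I'\hat\p'$. Then $F\cong\tau_*$ as tensor functors, for a unitary isomorphism $\tau:U\to U'$ with $\tau(\h)=\h'$.
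\end{theorem}
\begin{proof}
Take $N_1\ge2$ from Proposition \ref{P:gen}, and then $N$ from Lemma \ref{L:GIT}. By Lemmas \ref{L:classical} and \ref{L:GIT}, there is $g:\p\to\p'$ with $gHg^{-1}=H'$ that induces the action of $F$ on morphisms between at most $N_1$ copies of $I\hat\p$. Multiplying $g$ by an element of $H'$, we may assume that it matches the chosen maximal compact subgroups.

The isomorphism $\h\to\h'$ given by $g$ sends $\Omega$ to $\Omega'$. So it preserves the levels $l_s$ and the form on the center, and it defines a unitary isomorphism $U^0\to U'^0$. Use it to identify $U^0$ with $U'^0$, and use $g$ to identify $\hat\p$ with $\hat\p'$. Proposition \ref{P:gen} then gives a monoidal isomorphism $F\circ I\cong I'$.

By \eqref{Eq:ind}, $F$ now gives bijections $\Hom(X,U)\cong\Hom(X,U')$ that are natural in $X\in\cT$. They come from an isomorphism $\tau:U\to U'$ of $U^0$-modules. Under \eqref{Eq:ind}, the tensor product of two morphisms $IX\to U$ and $IY\to U$ is given by the multiplication of $U$. Since $F$ preserves tensor products, $\tau$ is an isomorphism of algebras, that is, of vertex operator algebras. By construction and duality, $F$ agrees with $\tau_*$ on induced objects and on all morphisms between them. Hence $F\cong\tau_*$ by Lemma \ref{L:ind}(2).

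It remains to make $\tau$ unitary. The algebra $U$ is a sum of distinct simple currents of $U^0$, indexed by an abelian group $\Pi$. On each of them $\tau$ is a positive multiple of an isometry, and these multiples form a character of $\Pi$. The central character map $\Pi\to\z^*$ has finite kernel and its image is a lattice. So this positive character is the action of $e^{y(0)}$ for some $y\in\z$. The operator $e^{y(0)}$ acts on all $U$-modules compatibly with intertwining operators, so it induces a trivial autoequivalence. Replace $\tau$ by $\tau e^{-y(0)}$.
\end{proof}

\section{Conformal weights of representations of small dimension}

In this section we characterize the representations $P_\mu$, for $\mu$ in $\p$, without reference to $V$.

\begin{lemma}\label{L:small}
Let $\fs$ be a simple Lie algebra and let $d>0$. There is a finite set $\Xi$ of dominant weights with the following property. At every large level $l$, each irreducible $L_{\hat\fs}(l,0)$-module of quantum dimension at most $d$ has the form $J\bt\lambda_0$, with $J$ a simple current and $\lambda_0\in\Xi$. No nontrivial simple current fixes such a module.
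\end{lemma}
\begin{proof}
Let $\delta$ be the Weyl vector and put $\kappa=l+h^\vee$. Then
\[
d(\lambda)=\prod_{\alpha>0}\frac{\sin(\pi\langle\lambda+\delta,\alpha\rangle/\kappa)}{\sin(\pi\langle\delta,\alpha\rangle/\kappa)} .
\]
Since $1/3\le\langle\lambda+\delta,\alpha\rangle\le\kappa-1/3$, each factor has a positive lower bound independent of $l$. If $d(\lambda)\le d$, each factor is therefore bounded above. So each $\langle\lambda+\delta,\alpha\rangle$ is within a bounded distance of $0$ or $\kappa$. It follows that $(\lambda+\delta)/\kappa$ is within $O(1/\kappa)$ of a coweight in the closed fundamental alcove. Both claims now follow from (A3).
\end{proof}

The next estimate is a uniform version of the length bound for conformal weights in \cite[Section 4]{LLS}.

\begin{lemma}\label{L:length}
Let $v\ne0$ be a simultaneous eigenvector of $L(0)$ and $\ft$ in a simple current $V$-module, at levels at least $3$. There is a coweight $y$ such that $\Delta_{-y}v\in V_n$ with $n\le2e(v)$. In particular $e(v)\ge0$.
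\end{lemma}
\begin{proof}
Among the $y$ with $\Delta_{-y}v\in V$, choose one for which the $\ft$-weight $\gamma$ of $\Delta_{-y}v$ has least norm. Comparing with translates by coroots gives $|\langle\gamma,\alpha\rangle_i|\le k_i$ for every long root $\alpha$ of $\g_i$. The same bound holds for short roots, which lie in the convex hull of the long ones.

If $\Delta_{-y}v\in V_n$, then $\gamma$ is a sum of at most $n$ roots. A root $\alpha$ of $\g_i$ in this sum contributes $\langle\gamma,\alpha\rangle_i/k_i\le1$ to $|\gamma|^2$. Hence $|\gamma|^2\le n$ and $e(v)=n-|\gamma|^2/2\ge n/2$.
\end{proof}

\begin{theorem}\label{T:key}
Fix $d\ge\dim\p$. For large levels, an irreducible representation $X$ of $\cA_C$ is isomorphic to $P_\mu$ for a nontrivial constituent $\mu$ of $\p$ if and only if
\begin{enumerate}[{\rm (i)}]
\item $d(X)\le d$;
\item no irreducible summand of $X\bt X^*$ has a twist with positive imaginary part;
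\item $0<\rho(X)<1$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{P:rep}, we have $d(P_\mu)=d(\mu)\le\dim\p$. The summands of $P_\mu\bt P_\mu^*$ have twists $e^{-2\pi i\rho(\nu)}$ with $\nu\subset\mu\otimes\mu^*$, and $0\le\rho(\nu)<1/2$. Together with \eqref{Eq:top}, this proves (i)--(iii) for $P_\mu$. Conversely, assume that $X$ satisfies (i)--(iii).

\emph{Step 1: $X\cong M^{\Lambda,\lambda}$ with $\Lambda$ and $\lambda$ close to simple currents.}
Let $b=\lambda\bt\Lambda^*$ be a simple object of $\cE$ that occurs in $\tilde X$, and let $\Gamma_b$ be its stabilizer in $\Gamma$. The whole $\Gamma$-orbit of $b$ occurs in $\tilde X$, so $d(X)\ge d(b)/|\Gamma_b|$. Elements of $\Gamma_b$ are trivial on the lattice factor $V_L$, so $|\Gamma_b|$ is bounded by (A3). By (i), $d(b)$ is bounded.

Apply Lemma \ref{L:small} to each $\g_i$ and each $\h_s$. We get $\Lambda=J\bt\Lambda_0$ and $\lambda=J'\bt\lambda_0$, where $J$ and $J'$ are simple currents, $\Lambda_0$ and $\lambda_0$ lie in fixed finite sets, and $\lambda_0$ has trivial central character. We also get $\Gamma_b=1$. Thus $\tilde X=A\otimes b$ and $X\cong M^{\Lambda,\lambda}$.

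\emph{Step 2: $\Lambda_0=0$.}
Suppose that $\g_i$ acts nontrivially on $\Lambda_0$. Then $b\otimes b^*$ contains $\1\bt\mathrm{ad}(\g_i)$. By Proposition \ref{P:rep}(1), $X\bt X^*$ has a summand with twist
\[
\exp\bigl(2\pi i\,h_i^\vee/(k_i+h_i^\vee)\bigr).
\]
Its imaginary part is positive for $k_i>h_i^\vee$, contrary to (ii).

\emph{Step 3: removing the simple current.}
We now have $U^0(\lambda)\otimes X\subset J$. Let $u\in U^0(\lambda)$ be obtained by spectral flow in $\h$ from a highest weight vector of $U^0(\lambda_0)$. If $\beta_\h$ is the $\ft_\h$-weight of $u$, then the conformal weight of $u$ is at most $|\beta_\h|^2/2+\rho(\lambda_0)$, and $\rho(\lambda_0)<1/2$. Let $x$ be a nonzero vector of lowest weight in $X$, and put $v=u\otimes x$.

Choose a nonzero component $v_\beta$ of $v$, of $\ft$-weight $\beta$. Write $\beta=\beta_\h+\beta^\perp$, with $\beta^\perp$ vanishing on $\ft_\h$ and orthogonal to $\beta_\h$. By (iii),
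\[
e(v_\beta)+|\beta^\perp|^2/2\le\rho(X)+\rho(\lambda_0)<3/2 .
\]
By Lemma \ref{L:length}, we have $|\beta^\perp|<\sqrt3$, and there is a coweight $y$ with $\Delta_{-y}v_\beta\in V_n$ and $n\le2$. So $\beta-\langle y,\cdot\rangle_k$ is a sum of at most two roots. The distance from $y$ to $\ft_\h$ for $\langle\cdot,\cdot\rangle_k$ is therefore bounded.

The subspace $\ft_\h$ is rational with respect to the coweight lattice. Hence the distance to $\ft_\h$ from a coweight outside it is at least a fixed positive multiple of $\sqrt{\min_ik_i}$. For large levels we conclude that $y\in\ft_\h$.

By (A3), $\Delta_{-y}$ maps $U^0(\lambda)\otimes X$ onto a subspace $U^0(\mu)\otimes X$ of $V$, so $X$ is a summand of $P_\mu$. The vector $v$ is an eigenvector of $L(0)$ and $y(0)$, so $\Delta_{-y}v$ is homogeneous and lies in $V_n$. Thus $\mu$ occurs in $V_0\oplus V_1\oplus V_2$, and so belongs to a fixed finite set. In particular $\rho(\mu)<1$.

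Finally, $\rho(X)+\rho(\mu)$ is a conformal weight of $V$. By (iii) it equals $1$, and $\mu\ne0$. So $\mu$ is a nontrivial constituent of $\p$, and $X\cong P_\mu$ by Proposition \ref{P:rep}(2).
\end{proof}

\begin{corollary}\label{C:F}
For large levels, let $\sigma:C\to C'$ be a unitary isomorphism. Then $\sigma_*\cP=\cP'$, and $F=\Psi'^{-1}\sigma_*\Psi:\cD\to\cD'$ is a braided equivalence with $F(I\hat\p)\cong I'\hat\p'$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{T:key} to both pairs with $d=\max\{\dim\p,\dim\p'\}$. Conditions (i)--(iii) are invariant under $\sigma_*$. So $\sigma_*$ matches the representations $P_\mu$ and $P'_{\mu'}$ attached to the nontrivial constituents of $\p$ and $\p'$. By Lemma \ref{L:ind}, these representations are pairwise non-isomorphic for each pair and generate $\cP$ and $\cP'$. The multiplicities of $\mu$ and $\mu'$ agree by \eqref{Eq:top}. Those of the trivial module agree because $\dim C_1=\dim C'_1$.
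\end{proof}

\section{Automorphism groups of coset vertex operator algebras}

Recall that isomorphisms $V\to V'$ correspond to level-preserving isomorphisms $\g\to\g'$. Restriction to $C$ gives a homomorphism
\[
\varphi:\Aut(\g,\h,k)\to\Aut(C).
\]

\begin{lemma}\label{L:ker}
For large levels, $\ker\varphi=H$.
\end{lemma}
\begin{proof}
Clearly $H\subset\ker\varphi$. By \eqref{Eq:t}, there is $N_0$ such that an isometry of $\p$ fixing $(\p^{\otimes n})^H$ pointwise for all $n\le N_0$ belongs to $H$. For $T=\sum a_1\otimes\dots\otimes a_n\in(\p^{\otimes n})^H$ put
\[
x_T=\sum a_1(-1)a_2(-2)\cdots a_n(-n)\1\in V^H .
\]
Let $\h_-$ be the span of the negative modes of $\h$. By unitarity, $V$ is the direct sum of $\h_-V$ and the space of $\hat\h$-primary vectors. Hence $V^H=C\oplus(\h_-V)^H$. Let $c_T$ be the component of $x_T$ in $C$.

In weights at most $\min_ik_i$, the algebra $V$ agrees with the universal affine vertex operator algebra. By the Poincar\'e--Birkhoff--Witt theorem, $x_T\notin\h_-V$ when $T\neq0$, $n\le N_0$ and the levels are large. So $T\mapsto c_T$ is injective, and it is equivariant for $\Aut(\g,\h,k)$. An element of $\ker\varphi$ therefore fixes all these $T$, and agrees on $\p$ with an element of $H$. By Lemma \ref{L:faith}, the two agree on $\g$.
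\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{T:main}
Let $(\g,\h)$ and $(\g',\h')$ be reductive pairs. For large levels, every isomorphism $\sigma:C(\g,\h,k)\to C(\g',\h',k')$ extends to an isomorphism $L_{\hat\g}(k,0)\to L_{\hat\g'}(k',0)$ that maps $\h$ onto $\h'$. Such an extension is unique up to $H$. In particular, $\Aut(C(\g,\h,k))\cong\Aut(\g,\h,k)/H$.
\end{theorem}
\begin{proof}
Assume first that $\sigma$ is unitary. By Corollary \ref{C:F} and Theorem \ref{T:equiv}, there is a unitary isomorphism $\tau:U\to U'$ with $\tau(\h)=\h'$ and $\sigma_*\Psi\cong\Psi'\tau_*$. So $(\tau\otimes\sigma)_*$ takes the algebra \eqref{Eq:mirror} of $V$ to an algebra isomorphic to that of $V'$. By (N3), $\tau\otimes\sigma$ extends to an isomorphism of nets $\cA_V\to\cA_{V'}$. By (N1), this is an isomorphism $V\to V'$.

Now let $\sigma$ be arbitrary, and let $\theta,\theta'$ be the antilinear involutions defining the unitary structures. Since $\sigma$ preserves the normalized invariant bilinear forms, its adjoint is the isomorphism $\theta\sigma^{-1}\theta'$. So $q=\sigma^*\sigma$ is an automorphism of $C$ that is diagonalizable with positive eigenvalues. Its eigenvalues multiply under the products of $C$, so $q^z$ is an automorphism for every $z\in\C$. The isomorphism $\sigma q^{-1/2}$ is unitary, and hence extends. It remains to extend $q^{1/2}$.

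For real $t$ the automorphism $q^{it}$ is unitary, so it lies in the image of $\varphi$. For each $n$, the image of the algebraic group $\Aut(\g,\h,k)$ in $GL(\bigoplus_{j\le n}C_j)$ is Zariski closed. It therefore contains the restriction of $q^{1/2}$. The elements of $\Aut(\g,\h,k)$ that induce this restriction form a nonempty closed subset, and these subsets decrease with $n$. They stabilize, so $q^{1/2}$ lies in the image of $\varphi$.

Uniqueness up to $H$ is Lemma \ref{L:ker}.
\end{proof}

\begin{corollary}\label{C:examples}
For large levels the following hold.
\begin{enumerate}[{\rm (1)}]
\item The group $\Aut(C(\g,\h,k))$ is finite if and only if $\h$ is its own normalizer in $\g$.
\item Let $\fs$ be simple, and let $\h\cong\fs$ be diagonal in $\g=\fs^{\oplus m}$, with $m\ge2$. Then
\[
\Aut(C(\g,\h,k))\cong\operatorname{Out}(\fs)\times\{\pi\in S_m\mid k_{\pi(i)}=k_i\text{ for all }i\},
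\]
and the coset determines $k$ up to permutation.
\item Let $\g$ be simple, and let $\h$ have maximal rank, with root system $\Delta_\h\subset\Delta_\g$ and Weyl group $W(\Delta_\h)$. Then
\[
\Aut(C(\g,\h,k))\cong\operatorname{Stab}_{\Aut(\Delta_\g)}(\Delta_\h)/W(\Delta_\h).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
The Lie algebra of $\Aut(\g,\h,k)$ is the normalizer of $\h$, which gives (1). An automorphism of $\fs^{\oplus m}$ that preserves the diagonal is a permutation composed with a diagonal automorphism, which gives (2). In (3), every element of $\Aut(\g,\h,k)$ can be multiplied by an element of $H$ so as to preserve $\ft$. The elements of $H$ that preserve $\ft$ include the maximal torus and induce $W(\Delta_\h)$.
\end{proof}

\begin{remark}
For $\Delta_\h=\emptyset$, part (3) is the theorem of \cite{LLS} at large level. Up to conjugacy, $\g$ has only finitely many subalgebras that are semisimple, or reductive of maximal rank. For these, the threshold for the automorphism group can be chosen to depend only on $\g$. Finding the best threshold, and the extra automorphisms below it, remains open for general pairs.
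\end{remark}

\end{document}
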